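\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
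\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Extending Isometries of Rank-metric and Matrix Codes\\ and Isometry Groups of Gabidulin Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-metric and matrix codes supply error correction for network coding, and they are customarily classified up to isometries of the ambient matrix space. In this framework, Morrison found the rank-metric automorphism group of a Gabidulin code, and Sheekey and Liebhold--Nebe later found the matrix automorphism group. The MacWilliams Extension Theorem fails for the rank metric, however, so these results leave open whether a code has further distance-preserving symmetries.

We prove that every distance-preserving map from a matrix code of dual distance at least four into its ambient space extends uniquely to an isometry of that space. Neither the code nor the map is assumed to be linear, and four cannot be replaced by three over any finite field. We then show that a Gabidulin code of length $l$ and dimension $2\leq k<l$ has this extension property unless $k=2$ and its evaluation points span a scalar multiple of a subfield, in which case the property fails. Finally, we determine the group of all distance-preserving permutations of every Gabidulin code, including the exceptional ones.
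\end{abstract}

\section{Introduction}\label{intro}
In random linear network coding, errors can be corrected by transmitting subspaces, and the standard subspace codes are obtained by lifting codes in $\F_q^{l\times m}$ or $\F_{q^m}^l$ \cite{KK08,SKK08}. Lifting doubles every rank distance, so the distances in the subspace code depend only on the underlying code as a metric space. It is therefore natural to ask when two codes are the same metric space, and what the symmetries of that space are.

Following Berger \cite{Berger03}, Morrison \cite{Morrison} studies the symmetries that come from (semi-)linear isometries of the ambient space. She determines the $\F_{q^m}$-linear ones that fix a Gabidulin code and asks for the $\F_q$-linear ones. Sheekey \cite{Sheekey} answers this question for $l=m$, and Liebhold and Nebe \cite{LN} treat all lengths; see \cite{SZ,TZ} for further work on Gabidulin and twisted Gabidulin codes. In all of this work, the maps are assumed from the outset to preserve rank on the whole space.

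That assumption is a real restriction. Barra and Gluesing-Luerssen \cite{BG} show that a linear rank-preserving map on a code need not extend to the ambient space, and Gorla and Salizzoni \cite{GS} collect many obstructions, including examples of rate tending to $1$. They ask under which conditions an extension exists. Positive answers are known for linear maps on Galois closed spaces \cite{MP}, for certain linear maps on codes spanned by elementary matrices \cite{GS}, and for linear maps on spaces of $m\times m$ matrices of codimension less than $m-1$, apart from small exceptions \cite{dSP}. These results do not apply to a maximum rank distance code of minimum distance at least $2$, which has codimension at least $m$ and contains no word of rank $1$. This paper gives an extension theorem that does apply to such codes and requires no linearity.

In Section \ref{background}, we fix terminology and recall the notion of the strength of a code, which for a linear code is governed by its dual distance.

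In Section \ref{extension}, we prove our main result, Theorem \ref{main}: every isometry defined on a code of strength $3$ extends uniquely to the ambient space. This covers all maximum rank distance codes with at least $q^{3m}$ words, linear or not, and almost all linear codes whose dimension is well above $3(l+m)$.

In Section \ref{groups}, we turn to Gabidulin codes. Subsection \ref{known} puts the known automorphism group in an explicit form. Subsection \ref{dimtwo} treats dimension $2$, where Theorem \ref{main} does not apply, and decides exactly when the extension property holds (Theorem \ref{GabExt}). Subsection \ref{fullgroup} gives the full isometry group in every case (Theorem \ref{GabIso}). Outside one explicit family, a Gabidulin code of dimension at least $2$ has no symmetries beyond those induced by the ambient space; within that family it always has more, and we find all of them.

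\section{Background}\label{background}
Throughout, $q=p^e$ with $p$ prime, $2\leq l\leq m$, $K=\F_{q^m}$, and $X=\F_q^{l\times m}$. Vectors are rows. For $i\in\Z$, we write $a^{[i]}$ for the image of $a\in K$ under the $i^{\text{th}}$ power of the automorphism $a\mapsto a^q$. Maps on $K$ act on vectors coordinate-wise.

\subsection{Isometries and Equivalence Maps}
A \emph{code} is any non-empty subset of $X$, with the distance $d_R(A,B)=\rank(A-B)$. We identify $K^l$ with $X$ by expanding each coordinate into a row with respect to a fixed $\F_q$-basis of $K$.

\begin{definition}
An \emph{isometry} on a code $C$ is a map $f:C\to X$ with $d_R(f(A),f(B))=d_R(A,B)$ for all $A,B\in C$. An isometry on $X$ itself is an \emph{equivalence map}. The code $C$ has the \emph{extension property} if every isometry on $C$ is the restriction of an equivalence map. We write $\Iso(C)$ for the group of isometries from $C$ onto $C$, and $\Aut(C)$ for the subgroup of those that are restrictions of equivalence maps.
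\end{definition}

Up to translations, the equivalence maps are the semi-linear matrix-equivalence maps of \cite{Morrison}. This follows from the fundamental theorem of the geometry of matrices.

\begin{theorem}[Hua, Wan; see \cite{Wan}, Theorem 3.4]\label{Hua}
The equivalence maps are the maps $A\mapsto LA^\gamma M+B$ and, when $l=m$, the maps $A\mapsto L(A^\gamma)^\top M+B$, where $L\in\GL_l(\F_q)$, $M\in\GL_m(\F_q)$, $B\in X$, and $\gamma\in\Gal(\F_q/\F_p)$.
\end{theorem}

We call maps of the first kind \emph{proper}. On $K^l$ they are the maps $\vx\mapsto\tau(\vx)L+\vx_0$, where $\tau$ is an $\F_q$-semi-linear bijection of $K$ and $L\in\GL_l(\F_q)$.

\subsection{The Strength of a Code}
Fix a non-trivial additive character $\psi$ of $\F_q$. The characters of the additive group of $X$ are the functions $\chi_Y(A)=\psi(\tr(Y^\top A))$ for $Y\in X$.

\begin{definition}
A code $C$ has \emph{strength} $t$ if $\sum_{A\in C}\chi_Y(A)=0$ whenever $1\leq\rank Y\leq t$. We also say that $C$ has \emph{dual distance at least} $t+1$.
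\end{definition}

These are the $t$-designs of Delsarte \cite{Delsarte}. For a linear code, the condition says that the dual code has no non-zero word of rank at most $t$. A code with $q^{mk}$ words and minimum distance $l-k+1$ is a \emph{maximum rank distance (MRD) code}. The next lemma is part of Delsarte's theory; we include the short proof.

\begin{lemma}[\cite{Delsarte}]\label{strength}
An MRD code with $q^{mk}$ words has strength $k$. If $C$ has strength $t$ and $f$ is an isometry on $C$, then $f(C)$ has strength $t$.
\end{lemma}
\begin{proof}
Any $Y$ with $1\leq\rank Y\leq k$ can be written as $U^\top Z$, where $U\in\F_q^{k\times l}$ has rank $k$ and $Z\neq0$. On an MRD code, the map $A\mapsto UA$ is injective, and hence a bijection onto $\F_q^{k\times m}$. Thus $\chi_Y(A)=\psi(\tr(Z^\top UA))$ sums to zero over the code. For the second statement, observe that
\[
\sum_{\rank Y=i}\Big|\sum_{A\in C}\chi_Y(A)\Big|^2=\sum_{A,B\in C}\ \sum_{\rank Y=i}\chi_Y(A-B).
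\]
Since $\GL_l(\F_q)\times\GL_m(\F_q)$ is transitive on the matrices of each rank, the last inner sum depends only on $i$ and $d_R(A,B)$. Hence the left side is the same for $C$ and $f(C)$.
\end{proof}

\subsection{Gabidulin Codes}
\begin{definition}[\cite{Delsarte,Gabidulin85}]
Let $1\leq k<l$, and let $\vg\in K^l$ have $\F_q$-linearly independent entries. The \emph{Gabidulin code} $C_k(\vg)$ is the $K$-span of $\vg,\vg^{[1]},\ldots,\vg^{[k-1]}$.
\end{definition}

This is an MRD code with $q^{mk}$ words. Scaling $\vg$ does not change the code, so we normalize $g_1=1$ and set
\[
W=\Span_{\F_q}\{g_1,\ldots,g_l\},\qquad F=\F_q(g_1,\ldots,g_l)=\F_{q^r}.
\]
Thus $W$ is a scalar multiple of a subfield exactly when $W=F$. As in \cite{Morrison}, $\F_{q^d}$ denotes the largest subfield of $K$ over which $W$ is a vector space. We will use the following result, whose first part is due to Berger \cite{Berger03} for $l<m$.

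\begin{theorem}[\cite{LN}, Sections 2 and 4]\label{LNthm}
Let $1\leq k<l\leq m$.
\begin{enumerate}
\item For $\vg'\in K^l$ of rank $l$, we have $C_k(\vg')=C_k(\vg)$ if and only if $\vg'\in K^*\vg$.
\item An $\F_q$-linear map $\phi:K\to K$ satisfies $\phi(C_k(\vg))\subseteq C_k(\vg)$ if and only if it is $F$-linear.
\end{enumerate}
\end{theorem}

We also use Moore's criterion: $\vx\in K^l$ has rank $l$ if and only if $\vx,\vx^{[1]},\ldots,\vx^{[l-1]}$ is a basis of $K^l$.

\section{Extension of Isometries for Rank-metric and Matrix Codes}\label{extension}
\subsection{Review of the Block Code Case}
For the Hamming metric, MacWilliams \cite{MacWilliams} shows that a linear isometry on a linear code always extends, and Ward and Wood \cite{WW} give a proof by characters. Codes on which every isometry extends, linear or not, are called \emph{metrically rigid}; they are studied in \cite{SAHH}, and a sufficient condition in terms of combinatorial designs appears in \cite{AS}.

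Our hypothesis is also a design condition, and our proof also begins with characters. We show that an isometry on a code induces an orthogonal map on a certain space of functions on $X$, and that strength $3$ forces this map to respect a product on that space. The main task is to classify the orthogonal maps that respect the product.

\subsection{The Algebra of Rank-One Characters}
Let $R\subseteq X$ be the set of matrices of rank $1$, and let $V$ be the space of real-valued functions on $X$ of the form
\[
h=\sum_{Y\in R}\widehat h(Y)\chi_Y.
\]
Being real-valued means that $\widehat h(-Y)=\overline{\widehat h(Y)}$. We use the inner product $\langle g,h\rangle=|X|^{-1}\sum_{A}g(A)h(A)$, so that $\|h\|^2=\sum_Y|\widehat h(Y)|^2$. For $g,h\in V$, let $g\star h$ be the orthogonal projection of the pointwise product $gh$ onto $V$. Its coefficient at $Y\in R$ is
\begin{equation}\label{product}
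\sum_{Z\in R,\ Y-Z\in R}\widehat g(Z)\,\widehat h(Y-Z).
\end{equation}
This is a \emph{Norton algebra} \cite{CGS} of the bilinear forms graph. Its description by characters is given by Huang \cite{Huang}, who also exhibits subgroups of its automorphism group.

For $A\in X$, define $\kappa_A\in V$ by $\widehat{\kappa}_A(Y)=\chi_Y(-A)$. Then
\begin{equation}\label{kernel}
\langle h,\kappa_A\rangle=h(A)\quad\text{and}\quad
\langle\kappa_A,\kappa_B\rangle=\frac{q^{l+m-d_R(A,B)}-q^l-q^m+1}{q-1}.
\end{equation}
Indeed, the sum of $\psi(\vu(B-A)\vv^\top)$ over all $\vu\in\F_q^l$ and $\vv\in\F_q^m$ is $q^{l+m-d_R(A,B)}$, the pairs with $\vu=0$ or $\vv=0$ contribute $q^l+q^m-1$, and each $Y\in R$ equals $\vu^\top\vv$ for $q-1$ pairs.

We call a set $\{\vu^\top\vv\mid\vv\neq0\}$ with $\vu\neq0$ fixed a \emph{pencil of the first kind}, and a set $\{\vu^\top\vv\mid\vu\neq0\}$ with $\vv\neq0$ fixed a \emph{pencil of the second kind}. For the rest of this section, put
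\[
n=q^m-1.
\]
The two kinds of pencils have sizes $n$ and $q^l-1\leq n$, and a pencil together with $0$ is a subspace. The pencils of each kind partition $R$, and two pencils of different kinds share $q-1$ elements. If $Y$, $Z$, and $Y-Z$ all have rank $1$, then they lie in a common pencil, since $\vu^\top\vv-\vu'^\top\vv'$ has rank $2$ when both $\vu,\vu'$ and $\vv,\vv'$ are independent.

\begin{definition}
A \emph{peak} is a function $h_{P,A}=\sum_{Y\in P}\chi_Y(-A)\chi_Y$, where $A\in X$ and $P$ is a pencil of size $n$.
\end{definition}

Write $P^\perp=\{B\in X\mid\chi_Y(B)=1\text{ for all }Y\in P\}$. The peak $h_{P,A}$ equals $n$ on $A+P^\perp$ and $-1$ elsewhere. The following proposition is the key step: peaks can be recognized from the product and the norm alone.

\begin{proposition}\label{peaks}
Let $m\geq4$. A function $h\in V$ is a peak if and only if $h\star h=(n-1)h$ and $\|h\|^2=n$.
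\end{proposition}
\begin{proof}
A peak satisfies $h^2=(n-1)h+n$, which gives both equations. Conversely, suppose that $h$ satisfies them. Set $a_Y=|\widehat h(Y)|$, and for $S\subseteq R$ set $\omega(S)=\sum_{Y\in S}a_Y^2$, so that $\omega(R)=n$.

We first claim that every pencil $P$ satisfies
\begin{equation}\label{gap}
\omega(P)=n\qquad\text{or}\qquad\omega(P)<\tfrac{4}{25}\,n.
\end{equation}
Write $\omega(P)=nt^2$ with $0\leq t\leq1$. For $Y\in P$, equation \eqref{product} gives $(n-1)\widehat h(Y)=s_1(Y)+s_2(Y)$, where $s_1(Y)$ collects the terms with $Z\in P\setminus\{Y\}$ and $s_2(Y)$ collects the rest. The sum $s_1(Y)$ has at most $n-1$ terms, and $a_{-Z}=a_Z$. Applying the Cauchy--Schwarz inequality twice, we obtain
\begin{align*}
\sum_{Y\in P}|s_1(Y)|^2&\leq(n-1)\sum_{\substack{Z,Z'\in P\\ Z+Z'\neq0}}a_Z^2a_{Z'}^2
=(n-1)\Big(\omega(P)^2-\sum_{Z\in P}a_Z^4\Big)\\
&\leq(n-1)\Big(1-\frac1n\Big)\omega(P)^2=(n-1)^2nt^4.
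\end{align*}
Let $P_Y$ be the other pencil through $Y$. In each term of $s_2(Y)$, both $Z$ and $Y-Z$ lie in $P_Y\setminus P$, and so $|s_2(Y)|\leq\omega(P_Y\setminus P)$. As $Y$ runs through $P$, the sets $P_Y\setminus P$ run $q-1$ times through a partition of $R\setminus P$. Hence
\[
\sum_{Y\in P}|s_2(Y)|^2\leq(q-1)\,\omega(R\setminus P)^2=(q-1)n^2(1-t^2)^2.
\]
The triangle inequality in $\mathbb{C}^P$ now yields
\[
(n-1)\sqrt n\,t\leq(n-1)\sqrt n\,t^2+\sqrt{q-1}\,n(1-t^2).
\]
Since $m\geq4$, we have $n\geq15(q-1)$. If $t<1$, then dividing by $1-t$ gives
\[
\frac{t}{1+t}\leq\frac{\sqrt{(q-1)n}}{n-1}\leq\frac{1}{\sqrt{15}}\cdot\frac{n}{n-1}\leq\frac{\sqrt{15}}{14}<\frac27.
\]
Thus $t<2/5$, which proves \eqref{gap}.

Next we show that some pencil has $\omega(P)=n$. Choose $Y\in R$ with $\mu=a_Y$ maximal, and let $P,P'$ be the pencils through $Y$. We have $(n-1)\mu\leq\sum_Za_Za_{Y-Z}$, where $Z$ runs through $(P\cup P')\setminus\{Y\}$. This sum is at most $2(n-1)\mu^2$, so $\mu\geq1/2$. It is also at most $\omega(P)+\omega(P')$. If both pencils satisfied the second alternative in \eqref{gap}, we would get $(n-1)/2<8n/25$, which is false for $n\geq15$.

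Thus $\widehat h$ is supported on a single pencil $P$. Then $h^2$ involves only the characters $\chi_Y$ with $Y\in P\cup\{0\}$, and so $h^2=h\star h+\|h\|^2=(n-1)h+n$. Hence $h$ takes only the values $n$ and $-1$. Since its mean is zero, it equals $n$ on exactly $|X|/(n+1)$ points. But $h$ is constant on the cosets of $P^\perp$, which have size $|X|/(|P|+1)\geq|X|/(n+1)$. Therefore $|P|=n$ and $h$ equals $n$ on exactly one coset, so $h$ is a peak.
\end{proof}

With the peaks identified, we can recover the points of $X$.

\begin{proposition}\label{NortonAut}
Let $m\geq4$, and let $T:V\to V$ be an orthogonal linear map with $T(g\star h)=Tg\star Th$ for all $g,h\in V$. Then there is an equivalence map $E$ with $T\kappa_A=\kappa_{E(A)}$ for all $A\in X$.
\end{proposition}
\begin{proof}
Fix $A\in X$ and put $g=T\kappa_A$. The function $\kappa_A$ is the sum of the $|R|/n$ mutually orthogonal peaks $h_{P,A}$ with $P$ of the first kind. By Proposition \ref{peaks}, $g$ is also a sum of $|R|/n$ mutually orthogonal peaks. If $P\cap P'\neq\emptyset$, then
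\[
\langle h_{P,B},h_{P',B'}\rangle=\sum_{Y\in P\cap P'}\chi_Y(B'-B)\in\{|P\cap P'|,\,-1\},
\]
because $(P\cap P')\cup\{0\}$ is a group. Orthogonal peaks therefore have disjoint pencils. It follows that the pencils occurring in $g$ partition $R$, and so $|\widehat g(Y)|=1$ for all $Y\in R$.

The number $\lambda$ of terms in \eqref{product} is independent of $Y$, and $\kappa_A\star\kappa_A=\lambda\kappa_A$. Hence $g\star g=\lambda g$. This expresses $\lambda\widehat g(Y)$ as a sum of $\lambda$ numbers of modulus $1$, which forces
\[
\widehat g(Y)=\widehat g(Z)\,\widehat g(Y-Z)\qquad\text{whenever }Y,\,Z,\,Y-Z\in R.
\]
Define $b(\vu,\vv)=\widehat g(\vu^\top\vv)$ if $\vu,\vv\neq0$, and $b(\vu,\vv)=1$ otherwise. By the last equation and $\widehat g(-Y)=\widehat g(Y)^{-1}$, the map $b:\F_q^l\times\F_q^m\to\mathbb{C}^*$ is a homomorphism in each variable. It also satisfies $b(c\vu,\vv)=b(\vu,c\vv)$ for $c\in\F_q$. It therefore factors through a character of $\F_q^l\otimes_{\F_q}\F_q^m=X$. In other words, there is some $E(A)\in X$ with $\widehat g(Y)=\chi_Y(-E(A))$ for all $Y\in R$, so that $g=\kappa_{E(A)}$. Since $T$ is orthogonal, \eqref{kernel} shows that $E$ preserves rank distance.
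\end{proof}

\subsection{The Extension Theorem}
\begin{theorem}\label{main}
Let $C\subseteq\F_q^{l\times m}$ be any code of strength $3$, that is, of dual distance at least $4$. Then every isometry $f:C\to\F_q^{l\times m}$ extends to a unique equivalence map. In particular, $f$ has one of the forms in Theorem \ref{Hua}.
\end{theorem}
\begin{proof}
If $l\leq3$, then every non-trivial character sums to zero over $C$, so $C=X$ and there is nothing to extend. We may therefore assume $m\geq l\geq4$.

By Lemma \ref{strength}, $C'=f(C)$ also has strength $3$. A product of at most three elements of $V$ is a linear combination of characters $\chi_Y$ with $\rank Y\leq3$. Hence such a product has the same average over $C$, over $C'$, and over $X$.

In particular, if $h\in V$ vanishes on $C$, then $\|h\|^2=0$. By \eqref{kernel}, the functions $\kappa_A$ with $A\in C$ thus span $V$, and likewise for $C'$. Again by \eqref{kernel}, the families $(\kappa_A)_{A\in C}$ and $(\kappa_{f(A)})_{A\in C}$ have the same Gram matrix. So there is an orthogonal map $T$ of $V$ with $T\kappa_A=\kappa_{f(A)}$ for all $A\in C$. For $h\in V$ and $A\in C$, we have
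\[
(Th)(f(A))=\langle Th,T\kappa_A\rangle=\langle h,\kappa_A\rangle=h(A).
\]
Consequently, for all $h_1,h_2,h_3\in V$,
\[
\langle Th_1\star Th_2,Th_3\rangle=\frac1{|C'|}\sum_{B\in C'}\prod_{i=1}^3(Th_i)(B)
=\frac1{|C|}\sum_{A\in C}\prod_{i=1}^3h_i(A)=\langle h_1\star h_2,h_3\rangle.
\]
Thus $Th_1\star Th_2=T(h_1\star h_2)$. Proposition \ref{NortonAut} gives an equivalence map $E$ with $\kappa_{E(A)}=\kappa_{f(A)}$, and hence $E(A)=f(A)$, for all $A\in C$.

If $E'$ is another extension and $B\in X$, then $\kappa_{E(B)}$ and $\kappa_{E'(B)}$ have the same inner product with each $\kappa_{f(A)}$, $A\in C$. These functions span $V$, so $E(B)=E'(B)$.
\end{proof}

Uniqueness allows us to pass linearity from an isometry to its extension.

\begin{corollary}\label{linear}
Let $C$ have strength $3$, and let $f$ be an isometry on $C$.
\begin{enumerate}
\item If $C$ and $f$ are $\F_q$-linear, then $f$ has the form $A\mapsto LAM$ or, when $l=m$, possibly $A\mapsto LA^\top M$, with $L$ and $M$ invertible.
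\item If $C\subseteq K^l$ and $f$ are $K$-linear, then $f(\vx)=\alpha\vx L$ for some $\alpha\in K^*$ and $L\in\GL_l(\F_q)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The extension $E$ fixes $0$, so it is additive by Theorem \ref{Hua}. For a non-zero scalar $c$ in the relevant field, the equivalence maps $\vx\mapsto E(c\vx)$ and $\vx\mapsto cE(\vx)$ agree on $C$, and hence everywhere. Thus $E$ is linear over that field. The first part follows from Theorem \ref{Hua}. The second follows from Berger's theorem \cite{Berger03} that the $K$-linear isometries of $K^l$ are the maps $\vx\mapsto\alpha\vx L$.
\end{proof}

\begin{corollary}\label{MRD}
Every MRD code with at least $q^{3m}$ words has the extension property. In particular, two such codes in $X$ are isometric if and only if they are equivalent. Moreover, a uniformly random $N$-dimensional $\F_q$-subspace of $X$ has the extension property with probability at least $1-q^{3(l+m)-N}$.
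\end{corollary}
\begin{proof}
For MRD codes, combine Lemma \ref{strength} with Theorem \ref{main}. For the last statement, there are at most $q^{3(l+m)}$ matrices of rank at most $3$, and each non-zero one lies in the dual code with probability $(q^{lm-N}-1)/(q^{lm}-1)\leq q^{-N}$.
\end{proof}

\begin{remark}
Strength $3$ cannot be weakened to strength $2$ for any $q$, even for $K$-linear maps on $K$-linear MRD codes. The proof of Theorem \ref{GabExt} gives a counterexample whenever $l\geq3$ and $l$ divides $m$.
\end{remark}

\section{Isometry Groups of Gabidulin Codes}\label{groups}
In this section, we identify the codeword $\sum_ia_i\vg^{[i]}$ of $C_k(\vg)$ with $\va=(a_0,\ldots,a_{k-1})\in K^k$.

\subsection{Isometries Induced by Equivalence Maps}\label{known}
We first record $\Aut(C_k(\vg))$. The substance of the next proposition is due to Morrison \cite{Morrison}, Sheekey \cite{Sheekey}, and Liebhold and Nebe \cite{LN}. We use the normalizer argument of \cite{LN} to obtain the explicit form needed below.

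\begin{proposition}\label{AutGab}
Let $2\leq k<l\leq m$ and $C=C_k(\vg)$. The proper equivalence maps that fix $C$ induce on it exactly the maps
\begin{equation}\label{standard}
(a_i)_{0\leq i<k}\longmapsto\big(\tau(a_i)\beta^{[i]}+c_i\big)_{0\leq i<k},
\end{equation}
where $c_i\in K$, $\tau$ is an $F$-semi-linear bijection of $K$ with associated automorphism $\theta\in\Gal(F/\F_p)$, and $\beta\in F^*$ satisfies $\theta(W)=\beta W$. These maps form $\Aut(C)$ if $l<m$. If $l=m$, they form a subgroup of index $2$, and the other coset contains
\[
\iota:(a_0,\ldots,a_{k-1})\longmapsto\big(a_{k-1},a_{k-2}^{[1]},\ldots,a_0^{[k-1]}\big).
\]
The number of maps \eqref{standard} is
\[
q^{mk}\,\nu\,\frac{q^d-1}{q-1}\,\big|\GL_{m/r}(F)\big|,
\]
where $\nu$ is the number of $\theta\in\Gal(F/\F_p)$ for which $\theta(W)$ is a scalar multiple of $W$.
\end{proposition}
\begin{proof}
After translating by a codeword, consider a map $E(\vx)=\tau(\vx)L$ that fixes $C$. If $\phi:K\to K$ is $F$-linear, then $\tau\phi\tau^{-1}$ is $\F_q$-linear and acts on $K^l$ as $E\phi E^{-1}$, so it maps $C$ into $C$. By Theorem \ref{LNthm}, $\tau$ normalizes the ring of $F$-linear maps of $K$. It therefore normalizes the center $F$ of this ring, which says that $\tau$ is $F$-semi-linear. For any $F$-semi-linear bijection $\tau$ with automorphism $\theta$, we have
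\[
\tau\Big(\sum_ia_i\vg^{[i]}\Big)L=\sum_i\tau(a_i)\big(\theta(\vg)L\big)^{[i]}.
\]
By Theorem \ref{LNthm}, such a map fixes $C$ if and only if $\theta(\vg)L=\beta\vg$ for some $\beta\neq0$, which lies in $F$ because $g_1=1$. Given $\theta$ and $\beta$, a suitable $L$ exists exactly when $\theta(W)=\beta W$. This proves \eqref{standard}.

Each of the $\nu$ admissible $\theta$ allows $|\GL_{m/r}(F)|$ choices of $\tau$ and $q^d-1$ choices of $\beta$. Comparing the coordinates $i=0,1$ shows that the pairs giving the same map as $(\tau,\beta)$ are the pairs $(c\tau,c^{-1}\beta)$ with $c\in\F_q^*$. The count follows.

Finally, let $l=m$, and view $\vx\in K^l$ as the $\F_q$-linear map of $K$ sending $g_i$ to $x_i$. Taking adjoints with respect to the trace form is an equivalence map that is not proper. It sends $s\mapsto\sum_ia_is^{[i]}$ to $s\mapsto\sum_i(a_is)^{[-i]}$, and following it by $\vx\mapsto\vx^{[k-1]}$ gives $\iota$. Since $k\geq2$, the map $\iota$ is not of the form \eqref{standard}.
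\end{proof}

\subsection{The Extension Property for Gabidulin Codes}\label{dimtwo}
Corollary \ref{MRD} settles the case $k\geq3$. In the three lemmas of this subsection, $C=C_2(\vg)$ and $3\leq l\leq m$. Set
\[
D=\{w^{q-1}\mid w\in W\setminus\{0\}\},\qquad S_\delta=\{(-\delta s,s)\mid s\in K\}\quad(\delta\in D).
\]
Since $w^{q-1}$ determines $w$ up to a factor in $\F_q^*$, we have $|D|=(q^l-1)/(q-1)$. A non-zero codeword $(a_0,a_1)$ has rank $l-1$ if $a_0w+a_1w^q=0$ for some non-zero $w\in W$, that is, if it lies in some $S_\delta$. Otherwise it has rank $l$.

We call a coset of some $S_\delta$ a \emph{line}, and a set of $q^m$ codewords at mutual distance $l-1$ a \emph{clique}. To find the cliques, we need two classical results about the difference quotients $(\varphi(s)-\varphi(s'))/(s-s')$, $s\neq s'$, of a function $\varphi:K\to K$.

\begin{theorem}\label{directions}
Let $\varphi:K\to K$ satisfy $\varphi(0)=0$.
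\begin{enumerate}
\item \emph{(Carlitz \cite{Carlitz}, McConnel \cite{McConnel})} If all difference quotients of $\varphi$ lie in a proper subgroup of $K^*$, then $\varphi(s)=\delta s^{p^i}$ for some $\delta\in K^*$ and $0\leq i<em$.
\item \emph{(Blokhuis et al.\ \cite{BBBSS}, Ball \cite{Ball})} If $\varphi$ has at most $|K|/2$ distinct difference quotients, then $\varphi$ is additive.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cliques}
If $l<m$, then the cliques are the lines. If $l=m$ and $q>2$, then the cliques are the cosets of the groups $S_{\delta,j}=\{(-\delta s^{[j]},s)\mid s\in K\}$ with $\delta\in D$ and $j\in\Z_m$.
\end{lemma}
\begin{proof}
It suffices to consider cliques containing $0$. These are the sets $\{(-\varphi(s),s)\mid s\in K\}$, where $\varphi(0)=0$ and all difference quotients of $\varphi$ lie in $D$.

Suppose $q>2$. The $(q-1)^{\text{th}}$ powers form a proper subgroup of $K^*$, so $\varphi(s)=\delta s^{p^i}$ by Theorem \ref{directions}. The condition on $\varphi$ becomes $\delta G\subseteq D$, where $G=\{s^{p^i-1}\mid s\in K^*\}$. If $l=m$, then $D$ is the group of all $(q-1)^{\text{th}}$ powers. The condition then says that $\delta\in D$ and that $q-1$ divides $p^i-1$, or equivalently that $e$ divides $i$, as claimed.

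Now let $l<m$, and suppose $i\neq0$. Then $|G|=(q^m-1)/(p^{\gcd(i,em)}-1)>q^{m/2}$. Write $\delta=w^{q-1}$ with $w\in W$. Since $G\subseteq\delta^{-1}D$ consists of $(q-1)^{\text{th}}$ powers, the group $G'=\{s\in K^*\mid s^{q-1}\in G\}$ has at least $|G|$ elements. Its $\F_q$-span is thus a subfield with more than $q^{m/2}$ elements, and so equals $K$. But $wG'\subseteq W$, contradicting $l<m$. Hence $i=0$.

Suppose finally that $q=2$ and $l<m$. Then $D=W\setminus\{0\}$ has fewer than $|K|/2$ elements, so $\varphi(s)=\sum_{i=0}^{m-1}c_is^{2^i}$ by Theorem \ref{directions}. Choose $b\in K^*$ with $\Tr(bW)=0$, where $\Tr$ is the trace to $\F_2$. For all $s\in K^*$,
\[
0=\Tr\big(b\varphi(s)/s\big)=\Tr(bc_0)+\sum_{i=1}^{m-1}\sum_{t=0}^{m-1}(bc_i)^{2^t}s^{2^t(2^i-1)}.
\]
Modulo $2^m-1$, the binary expansion of $2^t(2^i-1)$ is a cyclic run of $i$ ones starting in position $t$. These exponents are therefore distinct and non-zero modulo $2^m-1$. Hence $c_i=0$ for $i\geq1$, and the clique is a line.
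\end{proof}

When $l<m$, the lines force every isometry to be linear up to equivalence.

\begin{lemma}\label{linearize}
Let $l<m$, and let $f:C\to K^l$ be an isometry. Then $E\circ f$ is $K$-linear for some equivalence map $E$.
\end{lemma}
\begin{proof}
We may assume $f(0)=0$. For $\vu\in\F_q^l$, define $f_\vu:K^2\to K$ by $f_\vu(\va)=f(\va)\vu^\top$. If $\vu,\vu'$ are independent, then $(f_\vu,f_{\vu'}):K^2\to K^2$ is injective because $f(C)$ has minimum distance $l-1$, and so it is bijective. Thus for $\vu\neq0$ each fiber of $f_\vu$ has $q^m$ elements, and is a clique. By Lemma \ref{cliques}, the fibers are lines, and being disjoint they are the cosets of a single $S_\delta$. Hence
\[
f_\vu=\pi_\vu\circ\lambda_\vu,
\]
where $\lambda_\vu$ is a non-zero $K$-linear form and $\pi_\vu$ is a permutation of $K$ fixing $0$.

Let $\vu,\vu'$ be independent. The forms $\lambda_\vu,\lambda_{\vu'},\lambda_{\vu+\vu'}$ are then pairwise independent, so $\lambda_{\vu+\vu'}=\alpha\lambda_\vu+\alpha'\lambda_{\vu'}$ with $\alpha,\alpha'\in K^*$. The identity $f_{\vu+\vu'}=f_\vu+f_{\vu'}$ becomes
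\[
\pi_{\vu+\vu'}(\alpha s+\alpha's')=\pi_\vu(s)+\pi_{\vu'}(s')\qquad(s,s'\in K).
\]
Setting $s'=0$ and $s=0$ in turn gives $\pi_\vu(s)=\pi_{\vu+\vu'}(\alpha s)$ and $\pi_{\vu'}(s')=\pi_{\vu+\vu'}(\alpha's')$. It follows that all three permutations are additive, and that $\pi_{\vu'}(s)=\pi_\vu(\alpha's/\alpha)$.

Fix $\vu\neq0$ and put $\tau=\pi_\vu^{-1}$. We have shown that $\tau\circ f_{\vu'}$ is $K$-linear for every $\vu'\notin\F_q\vu$. These vectors generate $\F_q^l$ additively, so the same holds for all $\vu'$, and $\tau\circ f$ is $K$-linear. Taking $\vu'=c\vu$ with $c\in\F_q$, we see that $s\mapsto\tau(c\,\tau^{-1}(s))$ is multiplication by some $\gamma(c)\in K$. The map $\gamma$ is a field embedding of $\F_q$ in $K$, and hence an automorphism of $\F_q$. Thus $\tau$ is $\F_q$-semi-linear and defines an equivalence map.
\end{proof}

It remains to understand the $K$-linear isometries, which we do by comparing principal minors. For $l=m$, principal minors of Dickson matrices are used in this way in \cite{CMP,Pepe} to compare subspaces that define the same linear set.

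\begin{lemma}\label{Klinear}
Let $f(a_0,a_1)=a_0\vy+a_1\vz$ be an isometry on $C$, where $\vy,\vz\in K^l$. Then $\vy^{[j]}\in K^*\vz$ for some $1\leq j\leq l-1$. If $j=1$, then $f$ extends to an equivalence map. If $j\geq2$, then $W=F$.
\end{lemma}
\begin{proof}
Both $\vy$ and $\vz$ have rank $l$. Let $I=\{0,\ldots,l-1\}$. For $S\subseteq I$, let $\Delta_S$ be the determinant whose row $i\in I$ is $\vy^{[i]}$ if $i\in S$ and $\vz^{[i]}$ otherwise. The determinant with rows $(x\vy+\vz)^{[i]}$ is
\[
\Phi(x)=\sum_{S\subseteq I}\Delta_S\,x^{\sum_{i\in S}q^i},
\]
and distinct sets $S$ give distinct exponents. By Moore's criterion, $\Phi$ has degree $|D|$ and vanishes on $-D$, so $\Phi(x)=\Delta_I\prod_{\delta\in D}(x+\delta)$. The same holds for the pair $(\vg,\vg^{[1]})$ in place of $(\vy,\vz)$. For that pair, rows $i$ and $i+1$ coincide whenever $i\notin S$ and $i+1\in S$. Comparing coefficients, we conclude that $\Delta_S=0$ unless $S$ is an initial segment of $I$.

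Write $\vy^{[i]}=\sum_{t\in I}B_{it}\vz^{[t]}$ for $i\in I$. The matrix $B$ is invertible, and its principal minor on $S$ is $\Delta_S/\Delta_\emptyset$. Consider the directed graph on $I$ with an arc $i\to t$ whenever $B_{it}\neq0$; loops count as cycles. The non-zero terms of the principal minor on $S$ correspond to the ways of partitioning $S$ into cycles.

Every cycle passes through $0$. Otherwise, take a shortest cycle avoiding $0$. There are no further arcs among its vertices, so its vertex set has a non-zero minor, although it is not an initial segment. It follows that any set $S$ has at most one partition into cycles: for $S\neq\emptyset$, the partition must be a single cycle through $0$, and the acyclic graph on $S\setminus\{0\}$ has at most one path through all its vertices. Hence the vertex set of every cycle has a non-zero minor, and is an initial segment.

Since $\det B\neq0$, there is a unique cycle
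\[
H:\quad 0=v_0\to v_1\to\cdots\to v_{l-1}\to v_l=0
\]
through all of $I$. Every arc has the form $v_a\to v_b$ with $0\leq a<b\leq l$, as no cycle avoids $0$. An arc outside $H$ can be used to shorten $H$, and so we have the following property.
\begin{itemize}
\item[$(*)$] If $v_a\to v_b$ is an arc outside $H$, then the skipped set $\{v_{a+1},\ldots,v_{b-1}\}$ is a non-empty final segment of $I$. In particular it contains $l-1$, so the only arc into $l-1$ is the one in $H$.
\end{itemize}
Put $j=v_{l-1}$. The only arc leaving $j$ goes to $0$, so $\vy^{[j]}=\xi\vz$ for some $\xi\in K^*$. This is the first assertion.

Suppose $j=1$. For each $\delta\in D$, the vector $\vz-\delta\vy$ has rank $l-1$, so there is a non-zero $\vu\in\F_q^l$ with $\vz\vu^\top=\delta\,\vy\vu^\top$, that is, $(\vy\vu^\top)^{q-1}=\xi\delta$. In particular, $\xi=\alpha^{q-1}$ for some $\alpha\in K^*$. Then every element of $D$ has the form $(\alpha^{-1}\vy\vu^\top)^{q-1}$. The $l$-dimensional span of the entries of $\alpha^{-1}\vy$ therefore contains $W$, and so equals $W$. Thus $\vy=\alpha\vg L$ with $L\in\GL_l(\F_q)$, and $\vz=\xi^{-1}\vy^{[1]}=\alpha\vg^{[1]}L$. Hence $f$ is the restriction of $\vx\mapsto\alpha\vx L$.

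Suppose $j\geq2$. Each $\vy^{[i]}$ is a non-zero multiple of $\vz^{[i-j]}$, so the only arc leaving a vertex $i\geq j$ is $i\to i-j$. Write $\vz^{[-1]}=\sum_{t=t_0}^{l-1}c_t\vz^{[t]}$ with $t_0\geq0$ and $c_{t_0}\neq0$. Here $c_{l-1}\neq0$, because $\vz^{[-1]},\ldots,\vz^{[l-2]}$ are independent. For $0\leq a\leq j-1$, the arcs leaving $j-1-a$ are determined by
\begin{equation}\label{shift}
\vz^{[-1-a]}=\sum_{t=t_0}^{l-1}c_t^{[-a]}\vz^{[t-a]}.
\end{equation}
Taking $a=0$ gives the arc $j-1\to l-1$. If $t_0\leq j-2$, we may also take $a=t_0+1$. The right side of \eqref{shift} is then a non-zero multiple of $\vz^{[-1]}$ plus a combination of $\vz^{[0]},\ldots,\vz^{[l-2]}$. This gives a second arc into $l-1$, contrary to $(*)$. Hence $t_0\geq j-1$, and \eqref{shift} provides the arcs
\[
i\to l-j+i\qquad\text{and}\qquad i\to t_0+1-j+i\qquad(0\leq i<j).
\]
In particular, the permutation $i\mapsto i-j\pmod l$ follows arcs, so it is the cycle $H$.

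Assume that $t_0<l-1$. The arc $0\to t_0+1-j$ then lies outside $H$ and skips a set $\{v_1,\ldots,v_{b-1}\}$. By $(*)$, this set contains $l-1$, and hence also the predecessor $j-1\neq0$ of $l-1$ on $H$. Being a final segment, it contains $j=v_{l-1}$. So $b=l$, which means $t_0+1=j$. But then $1\to1$ is a cycle avoiding $0$, a contradiction.

Thus $t_0=l-1$, and $H$ contains every arc. Hence $\Phi(x)=\Delta_Ix^{|D|}+\Delta_\emptyset$, so $\delta^{|D|}$ is constant on $D$. Since $1\in D$, this gives $w^{q^l-1}=1$ for all non-zero $w\in W$. Therefore $W=\F_{q^l}=F$.
\end{proof}

\begin{theorem}\label{GabExt}
Let $2\leq k<l\leq m$. The Gabidulin code $C_k(\vg)$ has the extension property if and only if $k\geq3$ or $W\neq F$.
\end{theorem}
\begin{proof}
If $k\geq3$, apply Corollary \ref{MRD}. If $k=2$ and $W\neq F$, then $l<m$, and every isometry extends by Lemmas \ref{linearize} and \ref{Klinear}.

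If $k=2$ and $W=F$, then $D$ is closed under inversion, so
\[
\sigma:(a_0,a_1)\longmapsto(a_1,a_0)
\]
is an isometry. It is not of the form \eqref{standard}. When $l=m$, the remaining elements of $\Aut(C)$ that fix $0$ are the maps $(a_0,a_1)\mapsto(\tau(a_1)\beta^{[1]},(\tau(a_0)\beta)^{[1]})$. Their two components are semi-linear for different automorphisms of $K$, so none of them is $\sigma$. Hence $\sigma$ does not extend.
\end{proof}

\begin{remark}
For $l=m$, the exception reflects a phenomenon familiar in finite geometry: the subspaces $\{(s,s^{[j]})\mid s\in K\}$ with $\gcd(j,m)=1$ all define the same linear set \cite{CZ,SV}. Theorem \ref{GabExt} shows that only codes with $W=F$ admit any obstruction, linear or otherwise.
\end{remark}

\subsection{The Full Isometry Group}\label{fullgroup}
To compute $\Iso(C)$ in the exceptional case, we need a version of the fundamental theorem of affine geometry in which only some directions are known to be respected.

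\begin{lemma}\label{net}
Let $W=F$ and $l\geq3$, and let $f$ be a permutation of $K^2$ fixing $0$. Suppose that for more than $q^{l/2}+1$ elements $\delta\in D$ there is a $\delta'\in D$ such that $f$ maps the cosets of $S_\delta$ onto the cosets of $S_{\delta'}$. Then $f(\va)=\tau(\va)M$ for some $M\in\GL_2(F)$ and some $F$-semi-linear bijection $\tau$ of $K$.
\end{lemma}
\begin{proof}
Using three of the given $\delta$, choose $M_1,M_2\in\GL_2(F)$ so that $f_1(\va)=f(\va M_1)M_2$ permutes the cosets of each of $K\times0$, $0\times K$, and the diagonal. The first two conditions give $f_1(s,s')=(\tau(s),\tau'(s'))$ for permutations $\tau,\tau'$ fixing $0$. The third gives $\tau'=\tau$ and $\tau(s+s')-\tau(s)=\tau(s')$, so $\tau$ is additive.

Let $F_0$ be the set of $c\in F$ for which there is a $c'\in F$ with $\tau(cs)=c'\tau(s)$ for all $s\in K$. This is a subfield of $F$, and $c\mapsto c'$ is a field embedding. For all but one of the given $\delta$, the space $S_\delta M_1^{-1}$ has the form $\{(s,cs)\mid s\in K\}$ with $c\in F$, and $f_1$ maps it onto a space of the same form. Hence $|F_0|>q^{l/2}=|F|^{1/2}$, and so $F_0=F$. Thus $\tau$ is $F$-semi-linear, and $f(\va)=\tau(\va M_1^{-1})M_2^{-1}$ has the stated form.
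\end{proof}

\begin{theorem}\label{GabIso}
Let $1\leq k<l\leq m$ and $C=C_k(\vg)$.
\begin{enumerate}
\item If $k\geq3$, or if $k=2$ and $W\neq F$, then $\Iso(C)=\Aut(C)$, the group of Proposition \ref{AutGab}.
\item If $k=2$, $W=F$, and $l<m$, then $\Iso(C)$ is generated by $\Aut(C)$ and $\sigma$, and contains $\Aut(C)$ with index $2$.
\item If $k=2$, $l=m$, and $q>2$, then $\Iso(C)$ is generated by $\Aut(C)$ and $\eta:(a_0,a_1)\mapsto(a_0,a_1^{[1]})$, and contains $\Aut(C)$ with index $m$.
\item If $k=2$, $l=m$, and $q=2$, then $\Iso(C)=\Sym(K)\wr\Z_2$, acting on $K^2$ by arbitrary permutations in each coordinate and by $\sigma$.
\item If $k=1$, then $\Iso(C)=\Sym(C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Theorem \ref{GabExt}, and part 5 holds because all non-zero distances equal $l$. In part 4 we have $D=K^*$, so two distinct codewords are at distance $l$ exactly when they agree in one coordinate. Thus $\Iso(C)$ is the isometry group of the Hamming space $K^2$, which is $\Sym(K)\wr\Z_2$.

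For parts 2 and 3, let $\Gamma$ be the group of maps \eqref{standard}. We claim that every $f\in\Iso(C)$ satisfying the hypotheses of Lemma \ref{net} lies in $\Gamma\cup\sigma\Gamma$. Write $f(\va)=\tau(\va)M$. Since $W=F$, the map $\va\mapsto\tau(\va)$ belongs to $\Gamma$, so $\va\mapsto\va M$ is a $K$-linear isometry. Let $\vy,\vz\in C$ be the codewords given by the rows of $M$. By Lemma \ref{Klinear}, $\vy^{[j]}\in K^*\vz$ for some $j\not\equiv0\pmod l$.

Now $\vg^{[l]}=\vg$, and the vectors $\vg^{[i]}$ with $i\in\Z_l$ form a basis of $K^l$. The supports of $\vy$ and $\vz$ in this basis are non-empty subsets of $\{0,1\}$ that differ by the shift $j$. As $l\geq3$, they must be distinct singletons. After composing with $\sigma$ if necessary, we therefore have $M=\operatorname{diag}(\alpha_0,\alpha_1)$. The image of $(-1,1)$ has rank $l-1$ and $D$ is a group, so $\alpha_1/\alpha_0=\beta^{q-1}$ for some $\beta\in F^*$. Thus $\va\mapsto\va M$ is of the form \eqref{standard}, with multiplication by $\alpha_0/\beta$ in the role of $\tau$. This proves the claim.

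Let $f\in\Iso(C)$. Since $\Gamma$ contains the translations, we may assume $f(0)=0$. If $l<m$, then $f$ permutes the lines by Lemma \ref{cliques}. It takes disjoint lines to disjoint lines, so the hypothesis of Lemma \ref{net} holds for all $|D|>q^{l/2}+1$ values of $\delta$. Hence $\Iso(C)=\Gamma\cup\sigma\Gamma$, proving part 2.

Finally, let $l=m$ and $q>2$. Here $\eta$ is an isometry, because $a^{[1]}/a$ lies in the group $D$ for all $a\in K^*$. Call two cliques \emph{transversal} if they meet in exactly one point. A coset of $S_{\delta,j}$ and a coset of $S_{\delta',j'}$ are transversal exactly when $\delta s^{[j]}=\delta's^{[j']}$ has no solution $s\neq0$, that is, when
\[
\delta/\delta'\notin G_t:=\{s^{q^t-1}\mid s\in K^*\},\qquad t=\gcd(j-j',m).
\]
Note that $G_t\subseteq G_1=D$, that $G_m=\{1\}$, and that $|G_t|\geq2$ for $t<m$.

Cosets of the same group have the same transversal cliques. Cosets of different groups $S_{\delta,j}$ and $S_{\delta',j'}$ do not: we can choose $\delta''\in\delta'G_t$ with $\delta''\neq\delta$, and then $S_{\delta'',j}$ is transversal to the cosets of the first group but not to those of the second. By Lemma \ref{cliques}, it follows that $f$ maps the cosets of each $S_\delta=S_{\delta,0}$ onto the cosets of a single group $S_{\delta',j(\delta)}$.

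The groups $S_\delta$ are pairwise transversal, and hence so are their images. Since $G_1=D$, no two of the values $j(\delta)\in\Z_m$ differ by $1$. So at most $m/2$ values occur, and some value $j$ occurs at least
\[
\frac{2|D|}{m}=\big(q^{m/2}+1\big)\cdot\frac{q^{m/2}-1}{(m/2)(q-1)}>q^{m/2}+1
\]
times, by Bernoulli's inequality and $m\geq3$. As $\eta^j$ maps $S_{\delta',j}$ onto $S_{\delta'}$, the claim applies to $\eta^j\circ f$. Hence $\Iso(C)$ is the union of the cosets $\eta^j\sigma^i\Gamma$ with $j\in\Z_m$ and $i\in\{0,1\}$. These $2m$ cosets are distinct, since an element of $\Gamma$ does not interchange the coordinates and uses the same automorphism of $K$ in both. Since $\Aut(C)=\Gamma\cup\iota\Gamma$ and $\iota=\eta\sigma$, part 3 follows.
\end{proof}

\begin{example}
Morrison \cite{Morrison} illustrates the difficulty of matrix automorphisms with a Gabidulin code having $q=2$, $l=4$, $m=6$, and $k=2$. For any such code, $F$ has at least $16$ elements, so $F=\F_{64}\neq W$. By Theorem \ref{GabIso}, every distance-preserving permutation of its $4096$ words has the form
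\[
(a_0,a_1)\longmapsto\big(\alpha\beta\,\theta(a_0)+c_0,\ \alpha\beta^2\theta(a_1)+c_1\big),
\]
where $\alpha,\beta\in\F_{64}^*$, $\theta\in\Gal(\F_{64}/\F_2)$, and $\theta(W)=\beta W$. In contrast, for $q=2$, $l=m=3$, and $k=2$, the group $\Aut(C)$ has order $2\cdot64\cdot3\cdot7\cdot7=18816$, while $\Iso(C)$ has order $2\,(8!)^2$.
\end{example}

\section{Discussion}
Theorem \ref{main} shows that a code of dual distance at least $4$ is determined up to equivalence by the distances between its words. For such codes, the classification framework of \cite{Berger03,Morrison} loses nothing by considering only maps of the ambient space. Any determination of the equivalence maps that fix an MRD code with at least $q^{3m}$ words is therefore also a determination of its full isometry group. For Gabidulin codes, Theorem \ref{GabIso} supplies the remaining dimensions as well.

Two questions remain open here. First, Theorem \ref{GabExt} shows that MRD codes with $q^{2m}$ words may or may not have the extension property, and it would be useful to decide this for families such as the twisted Gabidulin codes of \cite{Sheekey}. Second, the reduction to a Norton algebra in the proof of Theorem \ref{main} uses little that is special to rectangular matrices. Analogues of Proposition \ref{NortonAut} for alternating or Hermitian matrices, or for Grassmannians, should lead to extension theorems in those settings, the last of which would apply directly to subspace codes.

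\begin{thebibliography}{99}
\bibitem{AS} S. V. Avgustinovich and F. I. Solov'eva, ``To the metrical rigidity of binary codes,'' \emph{Probl. Inf. Transm.}, vol. 39, 2003.
\bibitem{Ball} S. Ball, ``The number of directions determined by a function over a finite field,'' \emph{J. Combin. Theory Ser. A}, vol. 104, 2003.
\bibitem{BG} A. Barra and H. Gluesing-Luerssen, ``MacWilliams extension theorems and the local-global property for codes over Frobenius rings,'' \emph{J. Pure Appl. Algebra}, vol. 219, 2015.
\bibitem{Berger03} T. P. Berger, ``Isometries for rank distance and permutation group of Gabidulin codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{BBBSS} A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme, and T. Sz\H{o}nyi, ``On the number of slopes of the graph of a function defined on a finite field,'' \emph{J. Combin. Theory Ser. A}, vol. 86, 1999.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals, and J. J. Seidel, ``The Krein condition, spherical designs, Norton algebras and permutation groups,'' \emph{Indag. Math.}, vol. 40, 1978.
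\bibitem{Carlitz} L. Carlitz, ``A theorem on permutations in a finite field,'' \emph{Proc. Amer. Math. Soc.}, vol. 11, 1960.
\bibitem{CMP} B. Csajb\'ok, G. Marino, and V. Pepe, ``On the maximum field of linearity of linear sets,'' \emph{Bull. Lond. Math. Soc.}, vol. 56, 2024.
\bibitem{CZ} B. Csajb\'ok and C. Zanella, ``On the equivalence of linear sets,'' \emph{Des. Codes Cryptogr.}, vol. 81, 2016.
\bibitem{Delsarte} P. Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol. 25, 1978.
\bibitem{Gabidulin85} E. M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol. 21, 1985.
\bibitem{GS} E. Gorla and F. Salizzoni, ``MacWilliams' Extension Theorem for rank-metric codes,'' arXiv:2304.13341.
\bibitem{Huang} J. Huang, ``Norton algebras of the Hamming graphs via linear characters,'' arXiv:2101.05711.
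\bibitem{KK08} R. K\"otter and F. R. Kschischang, ``Coding for errors and erasures in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{LN} D. Liebhold and G. Nebe, ``Automorphism groups of Gabidulin-like codes,'' \emph{Arch. Math.}, vol. 107, 2016; arXiv:1603.09565.
\bibitem{MacWilliams} F. J. MacWilliams, \emph{Combinatorial Problems of Elementary Abelian Groups}, Ph.D. thesis, Harvard University, 1962.
\bibitem{MP} U. Mart\'inez-Pe\~nas, ``On the similarities between generalized rank and Hamming weights and their applications to network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{McConnel} R. McConnel, ``Pseudo-ordered polynomials over a finite field,'' \emph{Acta Arith.}, vol. 8, 1963.
\bibitem{Morrison} K. Morrison, ``Equivalence for rank-metric and matrix codes and automorphism groups of Gabidulin codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
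\bibitem{Pepe} V. Pepe, ``On subspaces defining linear sets of maximum rank,'' arXiv:2403.01551.
\bibitem{SZ} K.-U. Schmidt and Y. Zhou, ``On the number of inequivalent Gabidulin codes,'' \emph{Des. Codes Cryptogr.}, vol. 86, 2018.
\bibitem{dSP} C. de Seguins Pazzis, ``The linear preservers of non-singularity in a large space of matrices,'' \emph{Linear Algebra Appl.}, vol. 436, 2012.
\bibitem{Sheekey} J. Sheekey, ``A new family of linear maximum rank distance codes,'' \emph{Adv. Math. Commun.}, vol. 10, 2016.
\bibitem{SV} J. Sheekey and G. Van de Voorde, ``Rank-metric codes, linear sets, and their duality,'' arXiv:1806.05929.
\bibitem{SKK08} D. Silva, F. R. Kschischang, and R. K\"otter, ``A rank-metric approach to error control in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{SAHH} F. I. Solov'eva, S. V. Avgustinovich, T. Honold, and W. Heise, ``On the extendability of code isometries,'' \emph{J. Geom.}, vol. 61, 1998.
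\bibitem{TZ} R. Trombetti and Y. Zhou, ``Nuclei and automorphism groups of generalized twisted Gabidulin codes,'' \emph{Linear Algebra Appl.}, vol. 575, 2019.
\bibitem{Wan} Z.-X. Wan, \emph{Geometry of Matrices}. World Scientific, 1996.
\bibitem{WW} H. N. Ward and J. A. Wood, ``Characters and the equivalence of codes,'' \emph{J. Combin. Theory Ser. A}, vol. 73, 1996.
\end{thebibliography}
\end{document}
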